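\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\List}{List}

\begin{document}

\title{{\bf Polylogarithmic Hardness of Partitioning a Graph into Small Pieces,\\ with Applications to Path and Minor Transversals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-Vertex Separator problem asks for a smallest set of vertices whose deletion leaves only components with at most $k$ vertices. For fixed $k$, Lee gave $O(\log k)$-approximation algorithms for this problem and for $k$-Path Transversal. Gupta, Lee, Li, Manurangsi and W{\l}odarczyk extended the guarantee to deletion to treewidth $k$, and asked whether $O(\log k)$ can be replaced by an absolute constant. The known lower bound was the factor $2-\epsilon$ inherited from Vertex Cover.

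We show that a power of $\log k$ is necessary. For every sufficiently large fixed $k$, it is NP-hard to approximate $k$-Vertex Separator within $(\log k)^{1/51}$, even if the algorithm may leave components of size $n^{\Omega_k(1)}$. The same hardness holds for $k$-Path Transversal, for deletion to treewidth, pathwidth or treedepth $k$, and for $H$-Minor Deletion for \emph{every} connected graph $H$ on $k$ vertices. Thus, unless $\mathbf{P}=\mathbf{NP}$, the best approximation ratio for each of these problems (with $H$ planar in the last one) is $(\log k)^{\Theta(1)}$. The reduction starts from ordinary Label Cover.
\end{abstract}

\section{Introduction}

The central problem of this paper is the following.
\begin{itemize}
\item[] {\bf $k$-Vertex Separator}
\item[] {\bf Input}: An unweighted graph $G$ on $n$ vertices.
\item[] {\bf Output}: A vertex set $S$ such that no component of $G-S$ has more than $k$ vertices.
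\item[] {\bf Goal}: Make $|S|$ as small as possible.
\end{itemize}
In \emph{$k$-Subset Vertex Separator}, only the vertices of a given terminal set count toward the limit $k$. Our applications concern deletion to a graph class $\mathcal C$.
\begin{itemize}
\item[] {\bf $\mathcal C$-Vertex Deletion}
\item[] {\bf Input}: An unweighted graph $G$.
\item[] {\bf Output}: A vertex set $S$ with $G-S\in\mathcal C$.
\item[] {\bf Goal}: Make $|S|$ as small as possible.
\end{itemize}
Both $k$ and $\mathcal C$ are fixed, so an algorithm may spend any amount of time depending on them. We ask whether the approximation ratio must still grow with $k$. Three lines of work lead to this question.

\paragraph{Graph Partitioning.}
Using the spreading metrics of Even et al.~\cite{ENRS99}, Lee~\cite{Lee17} showed how to delete $O(\log k)\cdot\OPT$ vertices so that each component keeps at most $2k$ terminals. For $k$-Vertex Separator this gives a true $O(\log k)$-approximation in time $2^{O(k)}n^{O(1)}$. He also gave a reduction from Densest $k$-Subgraph. There $k$ grows polynomially with the instance, so the reduction does not constrain algorithms for fixed $k$. Recent work proves that Uniform Sparsest Cut~\cite{OpenAI-SC} and treewidth~\cite{Bonnet26} are NP-hard to approximate within any constant. These results also concern pieces or widths that grow with the input.

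That distinction matters. The edge version of our problem has no polynomial-time constant approximation for unbounded $k$ under the Small Set Expansion Hypothesis, yet it has a $2$-approximation for every fixed $k$; see~\cite{GLLMW19}.

\paragraph{Hypergraph Vertex Cover.}
Hitting all subgraph copies of a $k$-vertex graph $H$ is a special case of vertex cover in $k$-uniform hypergraphs. It is essentially as hard as the general case when $H$ is $2$-connected~\cite{GL17}, and it is hard within $\Omega(k)$ for certain trees~\cite{LW21}. When $H$ is a path, the problem is \emph{$k$-Path Transversal}, which has an $O(\log k)$-approximation~\cite{Lee17}. For paths and for $k$-Vertex Separator, the best lower bound we have found in the literature is the $2-\epsilon$ of Vertex Cover. That bound was proved under the Unique Games Conjecture in~\cite{KR08} and as NP-hardness in~\cite{OpenAI-VC}.

\paragraph{Fixed Parameter Tractability.}
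Fomin et al.~\cite{FLMS12} gave a constant-factor approximation for deleting all minors from a finite family that contains a planar graph. The constant depends on the family. Gupta et al.~\cite{GLLMW19} reduced such problems to $k$-Subset Vertex Separator. They obtained ratio $O(\log k)$ for deletion to treewidth, pathwidth or treedepth $k$, and for $H$-Minor Deletion when $H$ is planar and has $k$ vertices. They asked whether $k$-Subset Vertex Separator has a bicriteria approximation with absolute constants, which would make the ratio for treewidth deletion independent of $k$. Sharma and W{\l}odarczyk~\cite{SW26} recorded in 2026 that such a ratio was still unknown.

\subsection{Our Results and Applications}

Put $\rho(k)=(\log k)^{1/50}/(\log\log k)^2$. All our results follow from one gap theorem.

\begin{thm}\label{thm:main}
For every sufficiently large $k$ there is $\gamma>0$ for which the following problem is NP-hard. Given an $n$-vertex graph $G$ of maximum degree at most $k$ and an integer $m\ge\gamma n$, distinguish between these cases.
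\begin{itemize}
\item {\bf Yes:} Deleting some set of at most $m$ vertices leaves only components with at most $k$ vertices.
\item {\bf No:} Deleting any set of at most $\rho(k)\,m$ vertices leaves a component with more than $n^\gamma$ vertices.
\end{itemize}
\end{thm}

Taking every vertex as a terminal, we get a negative answer to the question of~\cite{GLLMW19}.

\begin{cor}
Suppose $\mathbf P\ne\mathbf{NP}$. Fix a sufficiently large $k$ and any $K\ge k$. No polynomial-time algorithm for $k$-Vertex Separator or $k$-Subset Vertex Separator always deletes at most $(\log k)^{1/51}\cdot\OPT$ vertices, even if it may relax the limit from $k$ to $K$.
\end{cor}

Since $k$ is fixed, this also rules out running times $f(k)n^{O(1)}$ and $n^{f(k)}$ for every function $f$.

\paragraph{$k$-Path Transversal and Minor Deletion.}
The large gap between the component sizes in Theorem~\ref{thm:main} lets us treat many deletion problems at once.

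\begin{thm}\label{thm:class}
There is an absolute constant $k_0$ such that the following holds for all $k\ge k_0$. Suppose that $\mathcal C$ contains every graph whose components have fewer than $k$ vertices, and that some fixed graph is a minor of no member of $\mathcal C$. Then $\mathcal C$-Vertex Deletion is NP-hard to approximate within $(\log k)^{1/51}$.
\end{thm}

\begin{cor}\label{cor:apps}
For every fixed $k\ge k_0$, the following problems are NP-hard to approximate within $(\log k)^{1/51}$: $k$-Path Transversal; vertex deletion to treewidth, pathwidth or treedepth at most $k$; and $H$-Minor Deletion for any connected $k$-vertex graph $H$.
\end{cor}

So the $O(\log k)$ guarantees of~\cite{Lee17,GLLMW19} are optimal up to the exponent of the logarithm. We do not determine that exponent, and we have not optimized the constant $1/50$.

\section{Techniques}

We build a weighted hypergraph on a set of \emph{points}. The task is to split the points into parts of bounded size while cutting little weight. The proof has four steps.

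\paragraph{1. A Hidden Leader.}
A point consists of a tuple of Label Cover edges and an unordered collection of $q$ \emph{cells}. Each cell holds a Gaussian vector and an \emph{address}. An address determines the edge tuple up to a bounded number of choices. A satisfying labeling turns each vector into a score, and we group the points by the address in their highest-scoring cell. The parts then have bounded size.

One kind of hyperedge lets a single address vary arbitrarily. The intended partition cuts it with probability about $1/q$. In contrast, Harper's isoperimetric theorem shows that a balanced \emph{symmetric} function of the addresses cuts it with probability $\Omega(1/\sqrt q)$. This is the source of the gap. Such hyperedges are rarely cut, but are then cut into many pieces, as in the Sperner-type instances for hypergraph labeling~\cite{MV15}.

\paragraph{2. Rearrangement.}
We want to show that, without a good labeling, the vectors cannot break the symmetry between the cells. The difficulty is that a partition can use one address to choose a locally satisfying labeling, and then use that labeling to select another cell.

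We therefore replace the addresses by random \emph{tickets} that carry no information about the instance. The operation is a monotone rearrangement, as in Bourgain et al.~\cite{BKKKL92}, except that the tickets also choose the order in which the cells are rearranged. This keeps the symmetry between cells and does not increase the influence of any cell.

\paragraph{3. Decoding.}
We show that the rearranged function is almost independent of the vectors, since otherwise its gradient would yield a good labeling. This step builds on OpenAI's Vertex Cover reduction~\cite{OpenAI-VC}. The following ideas appear there: placing a constraint on each pair of positions, redrawing one position's questions, defining a norm by compatible answers, and extracting lists from the gradient of a Lipschitz function.

We need all parameters to be polynomially related, and our Lipschitz bound holds only on average. We therefore encode answers by short, nearly orthogonal vectors and analyze the gradient with the Ornstein--Uhlenbeck semigroup. No theorem of~\cite{OpenAI-VC} is assumed.

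\paragraph{4. Cleanup.}
Copying each hyperedge according to its weight and taking the intersection graph gives an unweighted instance. The gap is polynomial in $q$, and so is $\log k$.

\section{Hardness of $k$-Vertex Separator}

A \emph{Label Cover} instance is a bipartite multigraph $(U,V,E)$ with an alphabet $\Sigma$ and a nonempty constraint $C_e\subseteq\Sigma\times\Sigma$ on each edge. Its \emph{value} is the largest fraction of constraints satisfied by a labeling $U\cup V\to\Sigma$. Appendix~\ref{app:lc} derives the following from the PCP and parallel repetition theorems.

\begin{lem}\label{lem:lc}
For every $\delta\in(0,1/2)$, it is NP-hard to distinguish value $1$ from value at most $\delta$ on instances with the following properties. The alphabet size and the maximum degree $D$ are $\delta^{-O(1)}$, the number of edges exceeds any prescribed constant, and
\begin{itemize}
\item[$(\star)$] every coloring of $U\cup V$ that uses each color at most $|E|^{1/3}$ times makes at most a quarter of the edges monochromatic.
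\end{itemize}
\end{lem}

\subsection{The Tests}

Fix a sufficiently large integer $g$ and set
\[
q=g^2,\qquad s=g^{12},\qquad d=g^{22},\qquad r=\sqrt{s/d}=g^{-5},\qquad \delta=g^{-8}.
\]
Take an instance from Lemma~\ref{lem:lc}. Constants in $O(\cdot)$ are absolute, and $|\cdot|$ applied to a vector is the Euclidean norm.

\paragraph{Boards.}
Call the elements of $[d]$ \emph{positions}, and let $\calP=\binom{[d]}2$. A \emph{board} is a tuple $b\in E^{\calP}$. For $i<j$, position $i$ \emph{owns} the $U$-endpoint of $b_{ij}=b_{ji}$, and position $j$ owns its $V$-endpoint.

For $i\ne j$, to \emph{redraw $i$'s end} of $b_{ij}$ means to replace this edge by a uniformly random edge at the endpoint owned by $j$. This preserves the uniform distribution on boards. For $I\subseteq[d]$, the random board $b^I$ is obtained by independently redrawing $i$'s end of $b_{ij}$ for all $i\in I$ and $j\notin I$. Positions outside $I$ keep all their endpoints.

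\paragraph{Scores.}
An \emph{answer} for position $j$ is a tuple $a_j\in\Sigma^{d-1}$, with one label for each pair containing $j$. A tuple $a=(a_1,\dots,a_d)$ is \emph{valid for $b$} if, for every pair $\{i,j\}$, the two labels given for that pair satisfy the constraint on $b_{ij}$.

Fix unit vectors $z_\alpha\in\RR^N$, for $\alpha\in\Sigma^{d-1}$, such that
\[
|\langle z_\alpha,z_{\alpha'}\rangle|\le \frac1{2g^2}\quad(\alpha\ne\alpha'),
\qquad N=O(g^4d\log|\Sigma|)=O(g^{26}\log g).
\]
Normalized random sign vectors show that they exist. Define the unit vector
\[
Z(a)=d^{-1/2}(z_{a_1},\dots,z_{a_d})\in\RR^{dN}.
\]
For $w=(w_1,\dots,w_q)\in(\RR^{dN})^q$, define the seminorm
\[
\|w\|_b=\max_{\ell\in[q]}\ \max_{a\text{ valid for }b}|\langle w_\ell,Z(a)\rangle|\ \le\ |w|.
\]
Let $Q=[-g,g]^{qdN}$. A \emph{grid vector} is an element of $Q$ whose coordinates are multiples of $r/(qdN)$. Let $\bar w$ be the grid vector obtained by rounding each coordinate of $w$ to the nearest allowed value. Then $|w-\bar w|\le r$ for $w\in Q$. A standard Gaussian $w$ lies outside $Q$ with probability at most $2qdNe^{-g^2/2}\le r$.

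\paragraph{Addresses.}
An \emph{address} is an element of $(U\cup V)^{\calP}$. It is \emph{near} $b$ if, for each $c\in\calP$, its $c$-th entry is equal or adjacent to an endpoint of $b_c$. Let $\Omega_b$ be the set of addresses near $b$.

For $\theta\in[0,\pi/2]^{\calP}$, let $\mu_{b,\theta}$ be the product distribution whose $c$-th entry is the $U$-endpoint of $b_c$ with probability $\cos^2\theta_c$, and the $V$-endpoint otherwise. Every address in its support is near $b$ and near every possible $b^I$.

\paragraph{Points and tests.}
For $y=(y_1,\dots,y_q)\in\Omega_b^q$, the \emph{point} $[b,w,y]$ consists of the board $b$ and the \emph{multiset} of cells $(\bar w_\ell,y_\ell)$, $\ell\in[q]$. There are finitely many points.

Draw $b$ and $\theta$ uniformly and $w$ from the standard Gaussian distribution, all independently. Then draw $y_1,\dots,y_q$ independently from $\mu_{b,\theta}$. Each of the following tests outputs a set of points.
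\begin{enumerate}
\item {\bf Address test:} all points $[b,w,(y',y_2,\dots,y_q)]$ with $y'\in\Omega_b$.
\item {\bf Score test:} all points $[b,w',y]$, where $w'$ is a grid vector with $\|w'-\bar w\|_b\le3r$.
\item {\bf Question test:} the points $[b,w,y]$ and $[b^I,w,y]$, where $I$ is a uniform $s$-subset of $[d]$.
\end{enumerate}
A partition of the points \emph{cuts} a set if the set meets more than one part. If it cuts the three tests with probabilities $p_1,p_2,p_3$, its \emph{cost} is
\[
q\,p_1+\frac{p_2+p_3}{r}.
\]

\subsection{Completeness}

\begin{lem}\label{lem:complete}
If the Label Cover instance has value $1$, there is a partition of cost $O(\log g)$ in which all points of any one part contain a common address.
\end{lem}

\begin{proof}
A satisfying labeling gives a valid tuple $a(b)$ for each board $b$: every position reports the labels of the endpoints it owns. Assign $[b,w,y]$ to the address $y_\ell$ for which $\langle\bar w_\ell,Z(a(b))\rangle$ is largest, breaking ties by a fixed order on addresses. Points assigned to the same address form a part.

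Given $b$, the scores $X_\ell=\langle w_\ell,Z(a(b))\rangle$ are independent standard Gaussians. Let $\Gamma$ be the gap between the two largest, and let $Y=\max_{\ell\ge2}X_\ell$. On $[Y,\infty)$ the Gaussian density is at most its value at $\max(Y,0)$, which equals $\Ex[X_1^+\mathbf 1_{X_1\ge Y}\mid Y]$. Hence
\begin{equation}\label{eq:gap}
\Pr[\Gamma\le x]=q\Pr[Y\le X_1\le Y+x]\le x\Ex\big(\max_\ell X_\ell\big)^+=O(x\sqrt{\log g}).
\end{equation}
Except with probability $r$ we have $w\in Q$, and then rounding changes each score by at most $r$. Assume this event.

The address test is cut only if $X_1$ is the largest score or $\Gamma\le2r$. Thus $p_1=O(1/q)$. The score test is cut only if $\Gamma\le8r$. Thus $p_2=O(r\sqrt{\log g})$.

In the question test, $a(b)$ and $a(b^I)$ agree outside $I$, so $|Z(a(b))-Z(a(b^I))|\le2r$. By a Gaussian tail bound, with probability at least $1-r$ no score changes by more than $10r\sqrt{\ln g}$. The test is then cut only if $\Gamma\le2r+20r\sqrt{\ln g}$. By~\eqref{eq:gap}, $p_3=O(r\log g)$.
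\end{proof}

\subsection{Rearrangement}

Let $\mu$ be a distribution on a finite set $\Omega$, and let $h:\Omega^q\to\{0,1\}$. A \emph{ticket} is a pair $(\tau,\lambda)\in(0,1)^2$. Given tickets $u=(u_1,\dots,u_q)$, process the indices $\ell$ in increasing order of $\tau_\ell$. Processing $\ell$ replaces the current function $h$ by
\[
y\ \longmapsto\ \mathbf 1\big[\lambda_\ell<\Ex_{y_\ell\sim\mu}h(y)\big],
\]
which no longer depends on $y_\ell$. The final function is a constant, denoted $h^\mu(u)\in\{0,1\}$. It depends only on the values of $h$ on the support of $\mu^q$. Random tickets are always independent and uniform, and we ignore the null event of a tie.

\begin{lem}\label{lem:rearr}
Rearrangement has the following properties.
\begin{enumerate}
\item[(a)] $\Ex_u h^\mu=\Ex_{\mu^q}h$. If $h\le h'$, then $h^\mu\le (h')^\mu$. In general, $\Ex_u|h^\mu-(h')^\mu|\le\Ex_{\mu^q}|h-h'|$.
\item[(b)] If $h$ does not depend on $y_1$, then $h^\mu$ does not depend on $u_1$.
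\item[(c)] Permuting the arguments of $h$ permutes the arguments of $h^\mu$ in the same way.
\item[(d)] There is a random set $A\subseteq\Omega$, whose law depends only on $h$ and $\mu$, such that every $\mu'$ at total variation distance $\kappa$ from $\mu$ satisfies
\[
\Ex_u|h^\mu-h^{\mu'}|\le q\Ex_A|\mu(A)-\mu'(A)|+q^2\kappa^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a fixed order, each step is monotone and preserves the mean after averaging over $\lambda_\ell$. This gives the first two claims of (a). The third follows because $h$ and $h'$ lie between $\min(h,h')$ and $\max(h,h')$. In particular, (a) holds for each fixed order.

In (b), no intermediate function depends on $y_1$. Since $0<\lambda_1<1$, processing index $1$ does nothing, whenever it occurs. Part (c) follows from the definition.

For (d), fix the order, say $1,\dots,q$. Let the $\ell$-th hybrid use $\mu$ in the first $\ell$ steps and $\mu'$ afterward. Let $h_{\ell-1}$ be the function after $\ell-1$ steps with $\mu$, and put
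\[
A_\ell=\{y_\ell: h_{\ell-1}(y_\ell,y_{\ell+1},\dots,y_q)=1\}.
\]
Apply (a) to the last $q-\ell$ steps. It shows that hybrids $\ell-1$ and $\ell$ differ with probability at most $\Ex|\mu(A_\ell)-\mu'(A_\ell)|$, where $\lambda_1,\dots,\lambda_{\ell-1}$ are uniform and $y_{\ell+1},\dots,y_q\sim\mu'$. The integrand lies in $[0,\kappa]$. Drawing these $y$'s from $\mu$ instead therefore changes the expectation by at most $q\kappa^2$. Sum over $\ell$, and let $A=A_\ell$ for a random order and a random $\ell$.
\end{proof}

The next lemma is the source of the factor $\sqrt q$. We use a standard consequence of Harper's theorem~\cite{Harper66}: a subset of $\{0,1\}^n$ of density $\alpha$ has an outer vertex boundary of density $\Omega(\alpha(1-\alpha)/\sqrt n)$.

\begin{lem}\label{lem:sym}
Let $\varphi$ be a symmetric $[0,1]$-valued function of $q$ tickets. Suppose that $\varphi^-,\varphi^+$ are $[0,1]$-valued functions of $q-1$ tickets and that, almost surely,
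\[
\varphi^-(u_2,\dots,u_q)\le\varphi(u)\le\varphi^+(u_2,\dots,u_q).
\]
Then $\Var\varphi\le O(\sqrt q)\,\Ex[\varphi^+-\varphi^-]$.
\end{lem}

\begin{proof}
Draw independent $(q-1)$-tuples of tickets $u^0,u^1$. For $x\in\{0,1\}^{q-1}$, let $u^x$ have $\ell$-th entry $u^{x_\ell}_\ell$. Suppose that $x,x'$ differ only in coordinate $\ell$. Then $(u^{x'}_\ell,u^x)$ and $(u^x_\ell,u^{x'})$ are permutations of each other, and each consists of $q$ independent tickets. So $\varphi^-(u^{x'})\le\varphi^+(u^x)$ almost surely.

Let $\alpha_t$ be the density of $\{x:\varphi^-(u^x)>t\}$. Every $x$ in the outer boundary of this set satisfies $\varphi^-(u^x)\le t<\varphi^+(u^x)$. The variance of a $[0,1]$-valued variable is at most half the expected distance between two independent copies. Therefore
\[
\Var_x\varphi^-(u^x)\le\int_0^1\alpha_t(1-\alpha_t)\,dt\le O(\sqrt q)\,\Ex_x\big[\varphi^+(u^x)-\varphi^-(u^x)\big].
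\]
Average over $u^0,u^1$. In terms of the Efron--Stein decomposition $\varphi^-=\sum_S\varphi^-_S$, the left side becomes $\sum_S(1-2^{-|S|})\|\varphi^-_S\|_2^2\ge\frac12\Var\varphi^-$. Finally, $\Var\varphi\le2\Var\varphi^-+2\Ex[\varphi^+-\varphi^-]$.
\end{proof}

\subsection{Soundness}

\begin{lem}\label{lem:sound}
There is an absolute constant $\epsilon>0$ such that the following holds for large $g$. If the Label Cover instance has value at most $\delta$, then every partition of cost at most $\epsilon g$ has a part with more than $|E|^{1/3}/2$ points.
\end{lem}

We choose $\epsilon<1$ at the end and assume $g\ge1/\epsilon$. Fix a partition of cost at most $\epsilon g$, so that
\[
p_1\le\epsilon/\sqrt q,\qquad p_2,\,p_3\le\epsilon gr=\epsilon g^{-4}.
\]
Let $f$ be any $\{0,1\}$-valued function on points that is constant on each part. Rearrange its addresses:
\[
\Phi_b(w,u)=\big(y\mapsto f[b,w,y]\big)^{\mu_{b,\theta}}(u).
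\]
We suppress the dependence on $\theta$. An expectation without a subscript is over all random variables present. We will show that $\Phi$ depends little on the tickets, on the questions of one position, and on the vectors.

\begin{lem}\label{lem:tickets}
$\Ex_{b,\theta}\Var_u\big(\Ex_w\Phi_b\big)=O(\epsilon)$.
\end{lem}

\begin{proof}
The cells of a point are unordered, and the $w_\ell$ are exchangeable. By Lemma~\ref{lem:rearr}(c), the function $\varphi=\Ex_w\Phi_b$ is symmetric in $u$. Let $f^+$ and $f^-$ be the maximum and minimum of $f[b,w,y]$ over $y_1\in\Omega_b$, and put $\varphi^\pm=\Ex_w(f^\pm)^{\mu_{b,\theta}}$. By parts (a) and (b), these functions bound $\varphi$, do not depend on $u_1$, and satisfy $\Ex[\varphi^+-\varphi^-]\le p_1$. Apply Lemma~\ref{lem:sym} for each $(b,\theta)$ and average.
\end{proof}

Choose a uniform $s$-set $I$ and a uniform $i\in I$. Let $b'$ be obtained from $b$ by redrawing $i$'s end of $b_{ij}$ for all $j\notin I$, for this one position $i$ only.

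\begin{lem}\label{lem:redraw}
$\Ex|\Phi_b(w,u)-\Phi_{b'}(w,u)|\le6g^{-4}$.
\end{lem}

\begin{proof}
Let $b''$ be an independent sample of $b^I$, and put $h(y)=f[b'',w,y]$. The pairs $(b,b'')$ and $(b',b'')$ have the same law. By Lemma~\ref{lem:rearr}(a) and the question test,
\begin{equation}\label{eq:three}
\Ex|\Phi_b-\Phi_{b'}|\le2p_3+\Ex\big|h^{\mu_{b,\theta}}-h^{\mu_{b',\theta}}\big|.
\end{equation}
We bound the last term using the fact that $h$ is independent of the choice of $i$ within $I$.

Let $B$ be the set of pairs with exactly one position in $I$. It is the disjoint union of the $s$ sets $B_i=\{c\in B:i\in c\}$, $i\in I$. Condition on $I$, $w$, $b''$ and $(\theta_c)_{c\notin B}$. For $c\in B$, let $x_c$ be the endpoint that is kept. Draw two independent uniform edges $e_c^+,e_c^-$ at $x_c$, and condition on these too.

For $\omega\in(\RR/2\pi\mathbb Z)^B$, define a product distribution $\nu_\omega$ on $\Omega_{b''}$. Outside $B$ it agrees with $\mu_{b,\theta}$. At $c\in B$ it takes the value $x_c$ with probability $\cos^2\omega_c$. Otherwise it takes the other endpoint of $e_c^+$ or $e_c^-$, according to the sign of $\sin\omega_c$. All its probabilities are continuously differentiable in $\omega$.

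Let $\omega$ be uniform, and let $\sigma$ have independent uniform signs on $B_i$ and zeros elsewhere. The variable $\cos^2\omega_c$ is independent of the sign of $\sin\omega_c$, and it has the law of both $\cos^2\theta_c$ and $\sin^2\theta_c$. Adding $\pm\pi$ to $\omega_c$ preserves this variable and switches the edge. Hence, averaged over the edges $e_c^\pm$, the pair $(\nu_\omega,\nu_{\omega+\pi\sigma})$ has the law of $(\mu_{b,\theta},\mu_{b',\theta})$.

Divide the path from $\omega$ to $\omega+\pi\sigma$ into $J$ equal steps. The start of each step is uniform and independent of $\sigma$. Apply Lemma~\ref{lem:rearr}(d) to each step and let $J\to\infty$. The sum of the quadratic terms tends to zero, and dominated convergence gives
\[
\Ex\big|h^{\nu_\omega}-h^{\nu_{\omega+\pi\sigma}}\big|\le\pi q\Ex\big|\langle\sigma,\nabla_\omega\nu_\omega(A)\rangle\big|.
\]
Here $(\omega,A)$ is independent of $\sigma$, and $A$ is held fixed when differentiating.

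For almost every $\omega$, we have $\partial_c\nu_\omega(A)=\Ex_{\nu_\omega}[\mathbf 1_A\chi_c]$, where $\chi_c=-2\tan\omega_c$ if the $c$-th entry is $x_c$, and $\chi_c=2\cot\omega_c$ otherwise. The $\chi_c$ are independent, with mean $0$ and variance $4$. By Bessel's inequality, $|\nabla_\omega\nu_\omega(A)|^2\le4\Var\mathbf 1_A\le1$. Also $\Ex_\sigma\langle\sigma,\xi\rangle^2=|\xi|^2/s$ for every $\xi\in\RR^B$. So the last term of~\eqref{eq:three} is at most $\pi q/\sqrt s=\pi g^{-4}$.
\end{proof}

For a scalar- or vector-valued function $F$ of the board, let $R_{ij}F(b)$ be its average over a redraw of $i$'s end of $b_{ij}$. This is a conditional expectation. If $i\in I$ and $j\notin I$, it conditions on at least the data that the passage from $b$ to $b'$ keeps. Hence, for fixed such $I,i,j$,
\begin{equation}\label{eq:proj}
\Ex|F-R_{ij}F|^2\le\tfrac12\Ex|F(b)-F(b')|^2 .
\end{equation}
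The next lemma is the only place where the value of the Label Cover instance enters the soundness proof.

\begin{lem}\label{lem:vectors}
$\Ex_{b,\theta,u}\Var_w\Phi_b=O(\sqrt\epsilon)$.
\end{lem}

\begin{proof}
\emph{Step 1: a Lipschitz approximation.}
Given $b,\theta,u$, call $w$ \emph{stable} if $w\in Q$ and $\Phi_b(w',u)=\Phi_b(w,u)$ for all $w'\in Q$ with $\|w'-w\|_b\le r$. If $w,w'\in Q$ are this close, then $[b,w',y]$ belongs to the score test at $(b,w,y)$ for every $y$. So $f[b,w',y]$ lies between the minimum and maximum of $f$ on that test. Rearranging these two bounds and using Lemma~\ref{lem:rearr}(a), we get
\[
\Pr[w\text{ is unstable}]\le p_2+r\le2\epsilon gr .
\]
Define
\[
\Psi_b(w)=\Big(1-\tfrac1r\inf\{\|w-w'\|_b: w'\in Q,\ \Phi_b(w',u)=1\}\Big)^+,
\]
with $\inf\emptyset=\infty$. This function takes values in $[0,1]$, is $(1/r)$-Lipschitz for $\|\cdot\|_b$, and equals $\Phi_b$ at stable points. Those points are extrema of $\Psi_b$, so its gradient vanishes at almost all of them. Thus, for almost every $w$ and all $\xi$,
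\begin{equation}\label{eq:lip}
\langle\nabla\Psi_b(w),\xi\rangle\le r^{-1}\,\mathbf 1[w\text{ is unstable}]\,\|\xi\|_b .
\end{equation}
Moreover $\Ex|\Psi_b-\Phi_b|\le2\epsilon g^{-4}$. It therefore suffices to bound the variance of $\Psi_b$, and Lemma~\ref{lem:redraw} gives $\Ex(\Psi_b-\Psi_{b'})^2\le10g^{-4}$.

\medskip\noindent\emph{Step 2: smoothing.}
Let $P_t$ be the Ornstein--Uhlenbeck semigroup acting on $w$, and put $\beta=\beta(t)=(e^{2t}-1)^{-1/2}$. For bounded Lipschitz $\psi$ we use the standard facts~\cite{BGL14}
\begin{equation}\label{eq:ou}
\nabla P_t\psi=e^{-t}P_t\nabla\psi,\qquad
|\nabla P_t\psi|^2\le\beta^2P_t(\psi^2),\qquad
\Var\psi=2\int_0^\infty\Ex|\nabla P_t\psi|^2\,dt .
\end{equation}
Fix $t>0$ and let $v=\nabla P_t\Psi_b(w)$. Then $|v|\le\beta$. Put $\Lambda=r^{-1}P_t\mathbf 1_{\mathrm{unstable}}$. By~\eqref{eq:lip} and~\eqref{eq:ou},
\begin{equation}\label{eq:dual}
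|v|^2\le\Lambda\,\|v\|_b,\qquad \Ex\Lambda\le2\epsilon g .
\end{equation}
Split $v$ by positions into blocks $v_j\in(\RR^N)^q$, $j\in[d]$, and put
\[
\Delta_{ij}=|v_j-R_{ij}v_j|,\qquad \Delta^2=\frac1d\sum_{i\ne j}\Delta_{ij}^2 .
\]
By Step 1 and~\eqref{eq:ou}, $\Ex|v(b)-v(b')|^2\le10\beta^2g^{-4}$. Apply~\eqref{eq:proj} to $v_j$, sum over $j\notin I$, and average over $(I,i)$. The position $i$ is uniform, and given $i$, each $j\ne i$ lies outside $I$ with probability at least $1/2$. Therefore
\begin{equation}\label{eq:delta}
\Ex\Delta^2\le10\beta^2g^{-4}.
\end{equation}

\medskip\noindent\emph{Step 3: lists.}
For $\xi=(\xi_1,\dots,\xi_q)\in(\RR^N)^q$ and an answer $\alpha$, let
\[
\xi[\alpha]=\max_\ell|\langle\xi_\ell,z_\alpha\rangle|,\qquad \List(\xi)=\{\alpha:\xi[\alpha]>|\xi|/g\}.
\]
Every list has fewer than $2g^2$ members. To see this, for each member $\alpha$ place $\pm z_\alpha$ in a slot $\ell$ so that its inner product with $\xi$ is $\xi[\alpha]$. These unit vectors have pairwise inner products at most $1/(2g^2)$. If there are $L\ge1$ of them, Cauchy--Schwarz applied to their sum gives $L/g<\sqrt{L+L^2/(2g^2)}$, so $L<2g^2$.

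Call $\{i,j\}$ \emph{matched} if there are answers $a_j\in\List(R_{ij}v_j)$ and $a_i\in\List(R_{ji}v_i)$ whose labels for this pair satisfy the constraint on $b_{ij}$. Fix $w,\theta,u$ and all entries of $b$ except $b_{ij}$. The first list then depends only on the endpoint owned by $j$, and the second only on the endpoint owned by $i$. Choosing a random member of each nonempty list defines a labeling of $U\cup V$, with arbitrary labels elsewhere. It satisfies each edge that makes the pair matched with probability at least $1/(4g^4)$. Hence
\[
\Pr[\{i,j\}\text{ is matched}]\le4g^4\delta=4g^{-4}.
\]
Let $\zeta$ be the fraction of $(i,j)\in[d]^2$ for which $i=j$ or $\{i,j\}$ is matched. Then $\Ex\zeta\le5g^{-4}$.

\medskip\noindent\emph{Step 4: the gradient has small seminorm.}
Let $a$ be valid for $b$, and put $x_j=(v_j[a_j]-|v_j|/g)^+\le|v_j|$. If $a_j\notin\List(R_{ij}v_j)$, then
\[
v_j[a_j]\le|R_{ij}v_j|/g+\Delta_{ij}\le|v_j|/g+2\Delta_{ij},
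\]
so $x_j\le2\Delta_{ij}$. For an unmatched pair, validity of $a$ forces this or the symmetric alternative. Thus $x_ix_j\le2x_i\Delta_{ij}+2x_j\Delta_{ji}$ for such a pair. Apply Cauchy--Schwarz separately to the pairs counted by $\zeta$ and to the others:
\[
\frac1d\Big(\sum_jx_j\Big)^2\le\sqrt\zeta\,|v|^2+\frac4d\sum_{i\ne j}x_i\Delta_{ij}\le\sqrt\zeta\,|v|^2+4|v|\Delta .
\]
Now $\|v\|_b$ is at most the maximum of $d^{-1/2}\sum_jv_j[a_j]$ over valid $a$. Using $|v|\le\beta$, we obtain
\[
\|v\|_b\le\beta/g+\beta\zeta^{1/4}+2\sqrt{\beta\Delta}.
\]
By Step 3, \eqref{eq:delta} and Jensen's inequality, $\Ex\|v\|_b=O(\beta/g)$. Then~\eqref{eq:dual} and Cauchy--Schwarz give
\[
\Ex|v|^2\le\beta\Ex|v|\le\beta\sqrt{\Ex\Lambda\cdot\Ex\|v\|_b}=O(\sqrt\epsilon)\,\beta^{3/2}.
\]
Since $\int_0^\infty\beta(t)^{3/2}\,dt<\infty$, the variance formula in~\eqref{eq:ou} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
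Let $p(b,\theta)=\Ex_{w,y}f[b,w,y]=\Ex_{w,u}\Phi_b$. As $\Phi_b$ is Boolean, the law of total variance and Lemmas~\ref{lem:tickets} and~\ref{lem:vectors} give
\[
\Ex[p(1-p)]=\Ex\Var_u(\Ex_w\Phi_b)+\Ex\Var_w\Phi_b=O(\sqrt\epsilon).
\]
Lemma~\ref{lem:redraw} gives $\Ex|p(b,\theta)-p(b',\theta)|^2\le6g^{-4}$. Apply~\eqref{eq:proj} with a uniform $j\notin I$. We get $\Ex|p-R_{ij}p|^2\le3g^{-4}$ for a uniform ordered pair $i\ne j$.

Given $b,\theta,i,j$, draw three points independently. The point $X=[b,w,y]$ is drawn as in the tests. The point $X_{ij}$ is drawn in the same way after redrawing $i$'s end of $b_{ij}$, and $X_{ji}$ after redrawing $j$'s end. Then
\[
\Pr[f(X)\ne f(X_{ij})]\le\Ex\big[2p(1-p)+|p-R_{ij}p|\big]\le\tfrac18,
\]
provided that $\epsilon$ is a sufficiently small absolute constant.

This holds for every $f$ that is constant on parts. Giving each part an independent uniform bit shows that $X$ and $X_{ij}$ lie in different parts with probability at most $1/4$. The same holds for $X_{ji}$. So $X_{ij}$ and $X_{ji}$ share a part with probability at least $1/2$.

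Fix $i,j,\theta$ and all entries of $b$ other than $b_{ij}$ so that this remains true. The law of $X_{ij}$ now depends only on the endpoint of $b_{ij}$ owned by $j$, and the law of $X_{ji}$ only on the other endpoint. For each non-isolated vertex of $U\cup V$, draw a point independently from the corresponding law, and color the vertex by that point's part. Give isolated vertices their own colors. Some outcome makes at least half the edges monochromatic. By $(\star)$, some color is used more than $|E|^{1/3}$ times. A point can be drawn only for the two endpoints of the $\{i,j\}$-entry of its board. The part of that color therefore has more than $|E|^{1/3}/2$ points.
\end{proof}

\subsection{Cleanup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An \emph{outcome} is one of the three tests together with values of $b,\bar w,y$ (and $b^I$ for the question test) that occur with positive probability. It determines a set of points. Its \emph{weight} is its probability times the coefficient $q$ or $1/r$ of its test. The cost of a partition is the total weight of the outcomes it cuts.

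We have $|\calP|\le g^{44}$, $D=g^{O(1)}$ and $qdN=O(g^{50}\log g)$, and each coordinate of a grid vector has $g^{O(1)}$ possible values. At most $(2D)^{|\calP|}$ addresses are near a given board, and a given address is near at most $D^{2|\calP|}$ boards. Also, every address of every point of an outcome is near that outcome's board $b$. Hence there is an integer
\[
M=2^{\Theta(g^{50}\log^2g)},
\]
depending only on $g$, that bounds each of the following: the number of points containing a given address, the number of points of an outcome, the number of outcomes with a given $b$, and the number of outcomes containing a given point.

Let $T=M|E|^{|\calP|}$, so there are at most $T$ outcomes. For an outcome of weight $x$, create $\lceil Tx\rceil\le Mg^5$ vertices, called its copies. Join two distinct vertices when their sets of points intersect. The resulting graph $G$ has $n\le4g^5T$ vertices and maximum degree at most $M^3g^5\le M^4$. For fixed $g$, the numbers $Tx$ are determined by finitely many local patterns of degrees and choices, so their ceilings can be tabulated. Thus $G$ is constructed in deterministic polynomial time.

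Suppose the Label Cover instance has value $1$. Delete all copies of the outcomes cut by the partition of Lemma~\ref{lem:complete}. This deletes at most $m:=\lceil C\log g\rceil T$ vertices, for an absolute constant $C$. In each remaining component, all sets of points lie in a single part, and that part has at most $M$ points. So the component has at most $M\cdot M\cdot Mg^5\le M^4$ vertices.

Suppose the value is at most $\delta$, and let $|S|\le\epsilon gT$. Say that an outcome \emph{survives} if one of its copies is outside $S$. The other outcomes have total weight at most $|S|/T\le\epsilon g$. Partition the points into the connected components of the hypergraph of surviving outcomes. This partition has cost at most $\epsilon g$, so by Lemma~\ref{lem:sound} it has a part with more than $|E|^{1/3}/2$ points. For large $|E|$, that part is covered by more than $|E|^{1/3}/(2M)$ surviving outcomes, whose remaining copies lie in one component of $G-S$. Put $\gamma=1/(4|\calP|)$. For large $|E|$ this component has more than $n^\gamma$ vertices. Also $m\ge T\ge\gamma n$.

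Finally, given a large $k$, take the largest $g$ with $M^4\le k$. Then $\log k=\Theta(g^{50}\log^2g)$, and the gap is
\[
\frac{\epsilon gT}{m}=\Omega\Big(\frac g{\log g}\Big)=\Omega\Big(\frac{(\log k)^{1/50}}{(\log\log k)^{26/25}}\Big),
\]
which exceeds $\rho(k)$ for large $k$.
\end{proof}

\section{$k$-Path Transversal and Minor Deletion}

Alon, Seymour and Thomas~\cite{AST90} proved that an $n$-vertex graph with no $K_h$ minor has a set of at most $h^{3/2}\sqrt n$ vertices whose deletion leaves components with at most $2n/3$ vertices. We use the following well-known consequence.

\begin{lem}\label{lem:shatter}
For $K\ge1$, an $n$-vertex graph with no $K_h$ minor can be split into components with at most $K$ vertices by deleting $O(h^{3/2}n/\sqrt K)$ vertices.
\end{lem}

\begin{proof}
Repeatedly apply the separator theorem to a component with $n'>K$ vertices, and charge $h^{3/2}/\sqrt{n'}$ to each of its vertices. The successive components containing a vertex shrink geometrically, so its total charge is $O(h^{3/2}/\sqrt K)$.
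\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Choose $h$ so that no member of $\mathcal C$ has a $K_h$ minor. Apply Theorem~\ref{thm:main} with $k-1$ in place of $k$. Instances of bounded size can be decided directly, so assume that $n$ is large in terms of $k$ and $h$.

In the Yes case, the optimum of $\mathcal C$-Vertex Deletion is at most $m$. In the No case, suppose $G-S\in\mathcal C$. By Lemma~\ref{lem:shatter}, deleting a further $O(h^{3/2}n^{1-\gamma/2})\le\gamma n\le m$ vertices leaves components with at most $n^\gamma$ vertices. Hence $|S|>(\rho(k-1)-1)\,m$. This exceeds $(\log k)^{1/51}m$ once $k$ is larger than an absolute constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
A graph whose components have fewer than $k$ vertices has no connected $k$-vertex minor, and in particular no path on $k$ vertices. Its treewidth, pathwidth and treedepth are at most $k$. On the other hand, each class in the corollary excludes $K_{k+2}$ as a minor. So Theorem~\ref{thm:class} applies.
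\end{proof}

\appendix

\section{The Label Cover Instances}\label{app:lc}

\begin{proof}[Proof of Lemma~\ref{lem:lc}]
Take $O(\log(1/\delta))$ parallel repetitions of the clause--variable game for gap 3SAT with five occurrences per variable~\cite{ALMSS98,Feige98,Raz98}. This gives NP-hardness of distinguishing value $1$ from value at most $\delta$, on instances $(U_0,V_0,E_0)$ with nonempty constraints and with degree and alphabet size $\delta^{-O(1)}$.

Take an explicit regular expander $X$ of absolute constant degree whose nontrivial normalized eigenvalues are at most $1/8$ in absolute value~\cite{HLW06}. Choose its number of vertices $|X|$ to be polynomial in $|E_0|$, at least $|E_0|$, and larger than a suitable constant. Set $U=U_0\times V(X)$ and $V=V_0\times V(X)$. For each edge $uv\in E_0$ and each directed edge $(x,x')$ of $X$, join $(u,x)$ to $(v,x')$ and give this edge the constraint of $uv$.

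The new edge set splits into copies of the old instance, one for each directed edge of $X$, so the value does not increase. A satisfying labeling lifts to the new instance. The degree grows by a constant factor.

The edge set also splits into bipartite double covers of $X$, one for each old edge. Consider a coloring as in $(\star)$ and one such cover. By the expander mixing lemma, a color with densities $\alpha,\alpha'$ on the two sides makes at most a fraction $\alpha\alpha'+\sqrt{\alpha\alpha'}/8$ of the cover's edges monochromatic. The sum over all colors is at most $|E|^{1/3}/|X|+1/8$. Since $|E|=O(|X|^2)$ and $|X|$ is large, this is at most $1/4$.
\end{proof}

\end{document}
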